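# On the Undecidability of the Escape Problem for Polynomial Dynamical Systems over Compact Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is decidable whether every orbit of a linear map leaves a given compact semialgebraic set. We prove that the same question for polynomial maps is undecidable. This holds even if the set is the unit cube, the dimension is fixed, the map is quadratic, and only one constant term depends on the input. Termination of polynomial loops with compact guards is therefore complete for the recursively enumerable sets. The method also applies without a guard: no algorithm approximates the topological entropy of polynomial self-maps of a fixed cube. This gives a negative answer, for polynomial maps, to a question of Milnor.

## 1 Introduction

A polynomial map $f\colon\mathbb R^n\to\mathbb R^n$ generates a *discrete polynomial dynamical system*, with orbits $x_{k+1}=f(x_k)$. An orbit is *trapped* in a set $K$ if all its points lie in $K$, and *escapes* $K$ otherwise. That every orbit escapes is a basic liveness property. It says that the loop

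$$\textbf{while } x\in K \textbf{ do } x:=f(x)$$

terminates on all real inputs.

For affine $f$ much is known. Tiwari [24] and Braverman [4] proved decidability for polyhedral guards, and Neumann, Ouaknine and Worrell [20] did so for compact semialgebraic guards. D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell showed that the latter problem, the *Compact Escape Problem*, is complete for the class $\exists\forall_{\le}\mathbb R$ [5]. They also bounded the escape time by a doubly exponential function [6]. That class has since been identified with $\exists\forall\mathbb R$ [22] and placed in the counting hierarchy [17, 21].

Compactness also helps when $f$ is not affine. By [20], a loop with a continuous semialgebraic update and a compact semialgebraic guard terminates exactly when it has a polynomial ranking function. Termination is thus semi-decidable. To our knowledge it has remained open whether it is decidable for polynomial updates.

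The known undecidability results do not settle this. Those for mortality and stability of piecewise affine maps [1, 2] simulate a machine by applying different formulas on different regions, which a polynomial cannot do. Simulations by polynomial differential equations [8] use an unbounded state space, and Moore [19] conjectured that no analytic map of a compact space simulates Turing machines under a reasonable encoding. The closest recent results are those of Korda [15] and of Shevchenko, Liu and Liu [23]. They prove undecidability of Lyapunov stability and of global asymptotic stability for polynomial vector fields, which are asymptotic properties of flows.

In this paper we show that the problem is undecidable for quadratic maps and a cube. We do not simulate a machine. Instead, we make every orbit search for a solution of a Diophantine equation, and leave the guard when it finds one.

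The same idea bears on Milnor's question [18] of whether the topological entropy of an explicitly given system can be computed to any desired accuracy. The answer is negative for cellular automata [11] and for piecewise affine maps [14]. We know of no earlier answer for polynomial maps, and we show that it is negative for them too.

### 1.1 Overview

The *Polynomial Compact Escape Problem* (PCEP) is the following decision problem.

*The input consists of*

- a polynomial map $f\colon\mathbb R^n\to\mathbb R^n$ with rational coefficients,
- a formula built with $\wedge$ and $\vee$ from non-strict polynomial inequalities with rational coefficients, promised to define a compact set $K\subseteq\mathbb R^n$.

*The question is whether every orbit of $f$ escapes $K$.*

We write r.e. for recursively enumerable, and $e_1$ for the first standard basis vector. Our main result is the following.

**Theorem 1.** *For every r.e. set $\mathcal H$ of positive integers there is a polynomial map $F\colon\mathbb R^n\to\mathbb R^n$, of degree at most two and with rational coefficients, such that for all integers $a\ge1$,*

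$$a\in\mathcal H\iff\text{every orbit of } x\mapsto F(x)+\tfrac1a e_1\text{ escapes }[-1,1]^n .$$

*PCEP is r.e.-complete, and remains so for quadratic maps and the unit cube in one fixed dimension.*

We obtain it from a version in which the map is fixed and the guard varies. Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=\exp(2\pi ix)$. We use $e$ to identify $\mathbb T^N$ with a product of unit circles in $\mathbb R^{2N}$. For a set $\mathcal K$ of pairs $(\alpha,x)$, let $K_\alpha=\{x\mid(\alpha,x)\in\mathcal K\}$.

**Theorem 2.** *For every r.e. set $\mathcal H$ of positive integers there are*

- *an affine map $f$ of a torus $\mathbb T^N$, which is the restriction of a polynomial map with rational coefficients, and*
- *a compact semialgebraic set $\mathcal K\subseteq[0,1]\times\mathbb T^N$, defined over the real algebraic numbers,*

*such that for all integers $a\ge 1$, every orbit of $f$ escapes $K_{1/a}$ if and only if $a\in\mathcal H$.*

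Our last result involves no guard.

**Theorem 3.** *For every r.e. set $\mathcal H$ of positive integers there are an integer $H$ and a family of maps $F_\alpha\colon[-1,1]^n\to[-1,1]^n$, $\alpha\in[0,1]$, polynomial in $(\alpha,x)$ with rational coefficients, such that for all integers $a\ge 1$,*

$$h_{\rm top}(F_{1/a})\le H\ \text{ if }a\in\mathcal H,\qquad h_{\rm top}(F_{1/a})\ge H+1\ \text{ if }a\notin\mathcal H.$$

*Hence, for some fixed dimension and degree, no algorithm approximates the entropy of polynomial self-maps of the cube to within $1/3$.*

The proof of Theorem 1 has three steps.

First, we express solvability of a Diophantine equation by the sign of a multilinear form in the moments of measures on $\mathbb N$ (Section 2).

Second, we produce such measures dynamically (Section 3). The guard forces certain expanding coordinates to record the future of an equidistributed orbit on a torus. Two such records are taken at different speeds. Their difference encodes the moments of a nonnegative measure on $\mathbb N$, and along every orbit this measure comes arbitrarily close to a point mass at any prescribed integer.

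Third, we turn the guard into a cube and lower the degree to two (Section 4).

Theorem 3 uses the same multilinear form with a different source of measures. It is proved in Appendix A. The dimensions in all three theorems are large. The results say nothing about planar maps, such as the Hénon family, or about continuous time.

## 2 Preliminaries

### 2.1 Diophantine equations and moments

Throughout, $\mathcal H$ is a fixed r.e. set of positive integers, and $\mathbb N$ contains $0$.

**Lemma 4.** *There is a nonnegative polynomial $Q\in\mathbb Z[a,j_1,\dots,j_d]$, of degree at most two in each variable, such that:*

1. *a positive integer $a$ lies in $\mathcal H$ if and only if $Q(a,\cdot)$ has a zero in $\mathbb N^d$;*
2. *$Q$ is unchanged when the same number is added to all of $j_1,\dots,j_d$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [16], $\mathcal H$ is the set of positive $a$ for which a fixed polynomial equation with parameter $a$ has a solution in integers. Introduce an unknown for each subterm. This gives an equivalent system of equations of the forms $y=a$, $y=c$ with $c\in\mathbb Z$, $y=y'$, $y=y'+y''$ and $y=y'y''$. By copying unknowns we may assume that the two factors of each product are distinct unknowns.

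Replace each unknown by the difference of two fresh unknowns ranging over $\mathbb N$. Every equation now has degree at most one in each variable. Let $Q$ be the sum of the squares of the differences between the two sides of the equations. ∎

For $p=0,1,2$ let $b_p(j)=\binom{j+p}{p}$, and write $b(j)=(b_0(j),b_1(j),b_2(j))$. These polynomials form a basis of the polynomials of degree at most two, and

$$b_p(0)=1,\qquad b_p(j+1)=\sum_{q\le p}b_q(j).\tag{1}$$

A *weight* is a sequence $\nu=(\nu_j)_{j\in\mathbb N}$ of nonnegative reals with $\sum_j j^2\nu_j<\infty$. Its *moment vector* is $\sum_j\nu_jb(j)\in\mathbb R^3$.

Since $Q$ has degree at most two in each variable, we can write

$$\alpha^2\bigl(2Q(1/\alpha,j)-1\bigr)=\sum_{p\in\{0,1,2\}^d}c_p(\alpha)\prod_{i=1}^db_{p_i}(j_i)$$

with $c_p\in\mathbb Q[\alpha]$. Define a multilinear form in $m^1,\dots,m^d\in\mathbb R^3$ by

$$L_\alpha(m^1,\dots,m^d)=\sum_pc_p(\alpha)\prod_{i=1}^dm^i_{p_i}.$$

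**Lemma 5.** *Let $\alpha=1/a$ for a positive integer $a$.*

1. *If $a\notin\mathcal H$, then $L_\alpha(m^1,\dots,m^d)\ge0$ whenever the $m^i$ are moment vectors of weights.*
2. *If $a\in\mathcal H$, there is $j\in\mathbb N^d$ with $L_\alpha(b(j_1+h),\dots,b(j_d+h))=-\alpha^2$ for all $h\in\mathbb N$.*

*Proof.* If $m^i$ is the moment vector of $\nu^i$, then

$$L_\alpha(m^1,\dots,m^d)=\alpha^2\sum_{j\in\mathbb N^d}(2Q(a,j)-1)\prod_i\nu^i_{j_i}.$$

If $a\notin\mathcal H$, then $Q(a,j)\ge1$ on $\mathbb N^d$, which proves the first claim. For the second, take a zero $j$ of $Q(a,\cdot)$ and use Lemma 4(2). ∎

### 2.2 Mathematical tools

We take our rotations from the hardness proof for linear maps in [5].

**Lemma 6** ([5, Section 4]). *Let $p_1,\dots,p_s$ be the first $s$ primes congruent to $1$ modulo $4$, and write $p_l=\pi_l\bar\pi_l$ in $\mathbb Z[i]$. The numbers $\pi_l/\bar\pi_l\in\mathbb Q(i)$ have modulus one and are multiplicatively independent.*

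If $e(\theta_l)=\pi_l/\bar\pi_l$, it follows that $1,\theta_1,\dots,\theta_s$ are linearly independent over $\mathbb Q$.

**Theorem 7** (Weyl [26]). *Let $P_1,\dots,P_s$ be real polynomials in one variable. Suppose that every nontrivial integer combination of them has an irrational coefficient in some positive degree. Then the sequence $(P_1(k),\dots,P_s(k))_{k\in\mathbb N}$ is equidistributed in $\mathbb T^s$.*

**Theorem 8** (Finiteness theorem [3, Theorem 2.7.2]). *Over any real closed field, a closed semialgebraic set is a finite union of sets defined by finitely many non-strict polynomial inequalities.*

We will describe guards in terms of angles. The next lemma shows that such guards are semialgebraic.

**Lemma 9.** *Let $B\subseteq\mathbb R\times\mathbb R^s$ be a set of pairs $(\alpha,x)$ on which $x$ is bounded. Suppose that $B$ is defined by a Boolean combination of*

- *linear inequalities in $x$ with rational coefficients, and*
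- *polynomial inequalities with rational coefficients in $\alpha$ and in quantities $\cos2\pi\ell(x)$, $\sin2\pi\ell(x)$, where each $\ell$ is a rational linear form.*

*Then the image of $B$ in $\mathbb R\times\mathbb T^s$ is semialgebraic over the real algebraic numbers.*

*Proof.* Choose an integer $C$ with $x\in[-C,C]^s$ on $B$. Write the linear inequalities as sign conditions on affine forms $\lambda$ with integer coefficients. Let $D$ be a common multiple of the denominators in the forms $\ell$, so large that $D>2C$ and $D>2|\lambda|$ on $[-C,C]^s$ for every $\lambda$.

The substitution $\zeta_l=e(x_l/D)$ maps $[-C,C]^s$ bijectively onto a product of arcs with algebraic endpoints. Each $e(\ell(x))$ is a monomial in the $\zeta_l$ and $\bar\zeta_l$. Each $e(\lambda(x)/D)$ is such a monomial times a root of unity, and its imaginary part has the sign of $\lambda(x)$. Thus $B$ corresponds to a semialgebraic set of pairs $(\alpha,\zeta)$. The set in question is the image of this set under $\zeta_l\mapsto\zeta_l^D$, so the Tarski–Seidenberg theorem applies. ∎

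## 3 Proof of Theorem 2

A *lift* of a point of $\mathbb T^s$ is a representative of it in $\mathbb R^s$.

### 3.1 The map

For $X=(X_0,X_1,X_2)$ and a scalar $u$ put

$$R(X,u)=\bigl(4X_0-u,\ 4(X_1-X_0),\ 4(X_2-X_1)\bigr).$$

The coefficients are integers, so $R$ is defined both over $\mathbb R$ and over $\mathbb T$.

**Lemma 10.** *Let $(u_k)_{k\in\mathbb N}$ be a sequence in $[0,1]$. The recurrence $X(k+1)=R(X(k),u_k)$ has exactly one bounded solution in $\mathbb R^3$, namely*

$$X(k)=\sum_{j\ge0}4^{-j-1}u_{k+j}\,b(j).$$

*This solution lies in $[0,2/3]^3$.*

*Proof.* By (1), the displayed sequence satisfies $4X_p(k)=u_k+\sum_{q\le p}X_q(k+1)$ for $p=0,1,2$. These three equations are equivalent to the recurrence. Moreover

$$0\le X_p(k)\le\sum_j4^{-j-1}b_p(j)=4^p/3^{p+1}<2/3 .$$

The difference of two solutions is an orbit of a matrix whose only eigenvalue is $4$. It is therefore zero or unbounded. ∎

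By Lemma 6 we can fix reals $\theta_1,\varphi_1,\dots,\theta_d,\varphi_d$ which, together with $1$, are linearly independent over $\mathbb Q$, and whose images under $e$ lie in $\mathbb Q(i)$.

The map $f$ is a product of $d$ *blocks*, one for each unknown of $Q$. We describe one block and omit its index. It has coordinates $w,z,q\in\mathbb T$ and $X,Y,Y'\in\mathbb T^3$, which are updated simultaneously as follows:

$$\begin{aligned}w&\mapsto w+z+\theta-\varphi,& z&\mapsto z+2\theta,& q&\mapsto q+2\varphi,\\ X&\mapsto R(X,4w+q),& Y&\mapsto Y',& Y'&\mapsto R(Y,w).\end{aligned}$$

The first row is Furstenberg's skew product [7] times a rotation. On the product of unit circles, each new coordinate is a constant in $\mathbb Q(i)$ times a monomial in the old coordinates and their conjugates. So $f$ is the restriction of a polynomial map of $\mathbb R^{24d}$ with rational coefficients.

Write $(w,z,q)$ for the values of these coordinates at time $k$. At time $k+j$ we have

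$$w(k+j)=w+jz+j^2\theta-j\varphi,\qquad z(k+j)=z+2j\theta,\qquad q(k+j)=q+2j\varphi.\tag{2}$$

The construction rests on the following consequence of (2), in which the quadratic terms cancel:

$$\bigl(4w(k+j)+q(k+j)\bigr)-w(k+2j)=(3w+q)+j\cdot2z\quad\text{in }\mathbb T.\tag{3}$$

**Lemma 11.** *Along every orbit of $f$, the coordinates $(w_i,z_i,q_i)_{i\le d}$ enter every nonempty open subset of $\mathbb T^{3d}$.*

*Proof.* By (2), a nontrivial integer combination $\sum_i(A_iw_i+B_iz_i+C_iq_i)$ is a polynomial in the time. Its quadratic coefficient is $\sum_i A_i\theta_i$, which is irrational unless all $A_i$ vanish. In that case its linear coefficient is $2\sum_i(B_i\theta_i+C_i\varphi_i)$, which is irrational. Apply Theorem 7. ∎

### 3.2 The guard

The guard is a compact set $G$ with an open hole $U$ removed. Consider the rational polytope

$$\Pi=\{(X,u)\in[0,2/3]^3\times[0,1]\mid R(X,u)\in[0,2/3]^3\}.$$

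Let $G\subseteq\mathbb T^{12d}$ be the set of states such that, in every block, both $(X,4w+q)$ and $(Y,w)$ have a lift in $\Pi$. This set is compact, and it is semialgebraic by Lemma 9.

**Lemma 12.** *Some orbit of $f$ is trapped in $G$. Moreover, along any orbit trapped in $G$ and in any block, there are lifts $u_k\in[0,1]$ of $4w(k)+q(k)$ and $v_k\in[0,1]$ of $w(k)$ such that the lifts of $X(k)$ and $Y(k)$ in $[0,2/3]^3$ are*

$$\widetilde X(k)=\sum_{j\ge0}4^{-j-1}u_{k+j}\,b(j),\qquad\widetilde Y(k)=\sum_{j\ge0}4^{-j-1}v_{k+2j}\,b(j).\tag{4}$$

*Proof.* For existence, start from any $(w,z,q)$ and take the lifts $u_k,v_k$ in $[0,1)$. Define $X(k)$ and $Y(k)$ by (4), and set $Y'(k)=Y(k+1)$. By Lemma 10 this is an orbit in $G$.

Now let an orbit be trapped in $G$. At each time $k$ there is a lift $(\widetilde X(k),u_k)\in\Pi$. The vector $R(\widetilde X(k),u_k)$ is a lift of $X(k+1)$ in $[0,2/3]^3$. Such a lift is unique, so it equals $\widetilde X(k+1)$, and Lemma 10 gives the first formula.

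For the second, note that $Y(k+2)=R(Y(k),w(k))$, and apply the same argument to even and odd times separately. ∎

For $\widetilde X,\widetilde Y\in\mathbb R^3$ and $\delta,\eta\in\mathbb R$ define

$$\mu(\widetilde X,\widetilde Y,\delta,\eta)=\widetilde Y-\widetilde X+\sum_{j\ge0}4^{-j-1}(\delta+j\eta)\,b(j).$$

This is a linear map with rational coefficients, since the series $\sum_j 4^{-j}j^p$ have rational sums.

**Lemma 13.** *In the setting of Lemma 12, suppose that at time $k$ the points $3w+q$ and $2z$ have lifts $\delta,\eta\in(0,1)$. Then the numbers*

$$n_j=v_{k+2j}+\delta+j\eta-u_{k+j}$$

*are integers with $0\le n_j\le j+2$, and $\mu(\widetilde X(k),\widetilde Y(k),\delta,\eta)$ is the moment vector of the weight $(4^{-j-1}n_j)_j$.*

*Proof.* The $n_j$ are integers by (3). Since $u_{k+j},v_{k+2j}\in[0,1]$ and $\delta,\eta\in(0,1)$, we have $-1<n_j\le j+2$. The last claim follows from (4). ∎

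We would like $U$ to be the set where $L_\alpha$ is negative on these moment vectors. However, the moments are angles, and a polynomial inequality between angles need not be semialgebraic. We therefore bound the angles by their sines and tangents.

Write $L_\alpha=L^+_\alpha-L^-_\alpha$, where $L^\pm_\alpha$ are multilinear forms whose coefficients are polynomials in $\alpha$ with nonnegative rational coefficients. With $\sin$ and $\tan$ applied coordinatewise, let

$$\mathcal O=\bigl\{(\alpha,m)\in\mathbb R\times(0,\tfrac14)^{3d}\ \bigm|\ L_\alpha^+(\tan2\pi m)<L_\alpha^-(\sin2\pi m)\bigr\}.$$

This set is open.

**Lemma 14.** *Let $\alpha=1/a$ for a positive integer $a$.*

1. *If $(\alpha,m)\in\mathcal O$, then $L_\alpha(m)<0$.*
2. *If $a\in\mathcal H$, there is $j\in\mathbb N^d$ such that $(\alpha,m)\in\mathcal O$ for the point $m$ given by $m^i=4^{-j_i-1}b(j_i)$.*

*Proof.* On $(0,\pi/2)$ we have $0<\sin x\le x\le\tan x$. Hence

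$$(2\pi)^dL_\alpha(m)\le L^+_\alpha(\tan2\pi m)-L^-_\alpha(\sin2\pi m),$$

which proves the first claim.

For the second, take $j$ from Lemma 5(2). Put $m^i=4^{-j_i-h-1}b(j_i+h)$ and $W=\prod_i4^{-j_i-h-1}$, and let $h\to\infty$. Then $L_\alpha(m)=-\alpha^2W$ and $L^\pm_\alpha(m)=O(h^{2d}W)$. Every coordinate of $m$ is positive and $O(h^24^{-h})$. Replacing a coordinate of $2\pi m$ by its sine or tangent therefore multiplies it by $1+O(h^416^{-h})$. It follows that

$$L^+_\alpha(\tan2\pi m)-L^-_\alpha(\sin2\pi m)=(2\pi)^dW\bigl(-\alpha^2+O(h^{2d+4}16^{-h})\bigr).$$

This is negative for large $h$. For such $h$, the tuple $(j_1+h,\dots,j_d+h)$ is as required. ∎

Let $U$ be the set of pairs $(\alpha,x)\in\mathbb R\times\mathbb T^{12d}$ with the following property. In each block $i$, the points $X,Y,3w+q,2z$ have lifts

$$\widetilde X,\widetilde Y\in(-\tfrac16,\tfrac56)^3,\qquad\delta,\eta\in(0,1),$$

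and the resulting vectors $m^i=\mu(\widetilde X,\widetilde Y,\delta,\eta)$ satisfy $(\alpha,m^1,\dots,m^d)\in\mathcal O$.

These lifts are unique when they exist. The set $U$ is the preimage, under a homomorphism of tori in the variable $x$, of the image of an open set to which Lemma 9 applies. So $U$ is open and semialgebraic. We define

$$\mathcal K=([0,1]\times G)\setminus U .$$

This set is compact and semialgebraic over the real algebraic numbers. For the rest of this section let $\alpha=1/a$.

### 3.3 Showing that some orbit is trapped if $a\notin\mathcal H$

By Lemma 12 there is an orbit trapped in $G$. Suppose that $(\alpha,x)\in U$ for some point $x$ of this orbit. By uniqueness of lifts, the vectors $\widetilde X,\widetilde Y$ in the definition of $U$ are those in (4). By Lemma 13 each $m^i$ is the moment vector of a weight, so $L_\alpha(m)\ge0$ by Lemma 5(1). This contradicts Lemma 14(1). The orbit is therefore trapped in $K_\alpha$.

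### 3.4 Showing that every orbit escapes if $a\in\mathcal H$

It suffices to show that every orbit trapped in $G$ contains a point $x$ with $(\alpha,x)\in U$. Take $(j_1,\dots,j_d)$ from Lemma 14(2), and fix an integer $J>\max_ij_i$.

Consider one block, and write $j^*$ for its entry $j_i$. Put

$$w^*=2j^*\varphi-4(j^*)^2\theta,\qquad c_j=w^*+4j^2\theta-2j\varphi .$$

Then $c_{j^*}=0$, and $c_j\notin\mathbb Z$ for $j\ne j^*$ by linear independence. Choose $\varepsilon\in(0,1/4)$ smaller than the distance from $c_j$ to $\mathbb Z$ for all $j\le J$ with $j\neq j^*$. Let $V$ be the set of $(w,z,q)\in\mathbb T^3$ such that, modulo $1$,

$$w-w^*\in(-\tfrac\varepsilon4,-\tfrac\varepsilon8),\qquad z\in(0,\tfrac{\varepsilon}{32J}),\qquad 3w+q\in(\tfrac\varepsilon4,\tfrac\varepsilon2).$$

This set is open and nonempty. By Lemma 11 there is a time $k$ at which every block lies in its own set $V$.

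At that time Lemma 13 applies, with $\delta\in(\varepsilon/4,\varepsilon/2)$ and $0\le j\eta<\varepsilon/16$ for $j\le J$. For these $j$, equation (2) gives

$$v_{k+2j}\equiv c_j+o_j\pmod 1\qquad\text{with }o_j\in(-\varepsilon/4,-\varepsilon/16).$$

There are two cases.

- If $j=j^*$, then $v_{k+2j}=1+o_j$. So $v_{k+2j}+\delta+j\eta\in(1,2)$, which forces $n_j=1$.
- If $j\ne j^*$, then $v_{k+2j}\in(0,1-\varepsilon)$. So $v_{k+2j}+\delta+j\eta\in(0,1)$, which forces $n_j=0$.

By Lemma 13, each coordinate of $m^i-4^{-j_i-1}b(j_i)$ is at most $\sum_{j>J}4^{-j-1}(j+2)b_2(j)$ in absolute value. This bound tends to $0$ as $J\to\infty$. Since $\mathcal O$ is open, a sufficiently large $J$ gives $(\alpha,m)\in\mathcal O$. The state at time $k$ then lies in the hole. This completes the proof of Theorem 2. ∎

## 4 The complexity of the Polynomial Compact Escape Problem

The upper bound is a standard compactness argument; it also follows from [20].

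**Proposition 15.** *The positive instances of PCEP are recursively enumerable.*

*Proof.* The sets $\{x\mid x,f(x),\dots,f^T(x)\in K\}$ are compact and decrease with $T$. So every orbit escapes if and only if one of them is empty. For each $T$ this is decidable by Tarski's theorem. ∎

For the lower bound we simplify the instances of Theorem 2.

**Lemma 16.** *Let $f\colon\mathbb R^s\to\mathbb R^s$ be a polynomial map with rational coefficients. Let $\mathcal K\subseteq[0,1]\times\mathbb R^s$ be compact and semialgebraic over the real algebraic numbers. Then there is a polynomial map $F\colon\mathbb R^n\to\mathbb R^n$, of degree at most two and with rational coefficients, such that for all $\alpha\in[0,1]$ the following are equivalent:*

- *some orbit of $f$ is trapped in $K_\alpha$;*
- *some orbit of $F+\alpha e_1$ is trapped in $[-1,1]^n$.*

*Proof.* We apply four transformations. Each preserves the existence of a trapped orbit, for every $\alpha\in[0,1]$.

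*Rational coefficients.* By Theorem 8, $\mathcal K$ is defined by a negation-free formula in non-strict inequalities with real algebraic coefficients. These coefficients are rational polynomials in a single real algebraic number $\xi$. Add a coordinate that the map leaves fixed. Force it to equal $\xi$ by adding to the guard the minimal polynomial of $\xi$ and a closed isolating interval. The guard is now a negation-free formula $\Psi$ in atoms $g_l(\alpha,x)\ge0$, $l=1,\dots,r$, with rational coefficients.

*Removing disjunctions.* Let $S=\{y\mid\frac12\le y^2\le1\}$. The map $y\mapsto4y^2-3$ sends each of the two components of $S$ onto $[-1,1]$. By compactness, every infinite sequence of signs is realised by an orbit of this map in $S$.

Add coordinates $y_1,\dots,y_r$ with this update. Call $y\in S^r$ *good* if $\Psi$ holds when its $l$-th atom is given the truth value of $y_l>0$. Goodness is constant on the components of $S^r$. By the Weierstrass approximation theorem there is a rational polynomial $P$ that is positive at the good points of $S^r$ and negative at the others. Take as the new guard the conjunction

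$$y\in S^r,\qquad P(y)\ge0,\qquad y_l\,g_l(\alpha,x)\ge0\quad(l=1,\dots,r).$$

Under this guard, $y_l>0$ implies $g_l\ge0$. Since $\Psi$ is monotone, the new guard implies the old one. Conversely, an orbit trapped in the old guard extends to one trapped in the new guard: choose each $y_l$ to be positive exactly at the times when $g_l\ge0$.

*Passing to a box.* The guard is now a conjunction of inequalities $h_l(\alpha,x)\ge0$, where $x$ denotes all coordinates so far. It lies in a rational box $B$ independent of $\alpha$. Choose an integer $C\geq 1$ bounding all $|h_l|$ on $[0,1]\times B$.

Add coordinates $c_l$ with update $c_l\mapsto h_l(\alpha,x)$, and take as the guard the box $B_0$ given by $x\in B$ and $0\le c_l\le C$. An orbit trapped in $B_0$ satisfies all the inequalities $h_l\ge0$ at all times. Conversely, an orbit trapped in the previous guard extends to one trapped in $B_0$, with each $c_l$ initially zero.

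*Lowering the degree.* Evaluating the current update by a layered arithmetic circuit, write it as $F_D\circ\dots\circ F_1$ with $D\ge2$. Here $F_1(x)=(\alpha,x)$, and $F_2,\dots,F_D$ are rational polynomial maps of degree at most two that do not involve $\alpha$.

For $0<l<D$ choose a nondegenerate rational box $B_l$ that contains $F_l\circ\dots\circ F_1(B_0)$ for all $\alpha\in[0,1]$. In $B_1$, let the coordinate holding $\alpha$ range over $[-1,1]$. Consider the map

$$(Z_0,\dots,Z_{D-1})\mapsto\bigl(F_D(Z_{D-1}),F_1(Z_0),\dots,F_{D-1}(Z_{D-2})\bigr)$$

with guard $B_0\times\dots\times B_{D-1}$. Along a trapped orbit, the values of $Z_0$ at times $0,D,2D,\dots$ form a trapped orbit of the previous system. Conversely, if the orbit of $x$ is trapped in the previous system, then so is the orbit of $(x,F_1(x),F_2F_1(x),\dots)$ in the new one.

Finally, rescale each coordinate affinely to $[-1,1]$, and list first the coordinate that receives $\alpha$. ∎

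*Proof of Theorem 1.* Theorem 2 and Lemma 16 give the map $F$. Taking $\mathcal H$ to be r.e.-complete gives hardness, and Proposition 15 gives membership. ∎

In particular, the usual certificates for termination and non-termination fail to give an algorithm.

**Corollary 17.** *Consider the loops of Theorem 1 for an undecidable set $\mathcal H$.*

1. *No computable function of $a$ bounds the escape time of the terminating loops.*
2. *No computable function of $a$ bounds the least degree of a polynomial ranking function for the terminating loops.*
3. *For some non-terminating loop, the cube contains no nonempty semialgebraic invariant set, and in particular no periodic orbit.*

*Proof.* By Tarski's theorem one can decide whether all orbits escape within a given time, and whether there is a ranking function of a given degree. Either bound would thus decide $\mathcal H$.

One can also decide whether the cube contains a nonempty invariant set defined by a formula of a given shape with real coefficients. If every non-terminating loop had such a set, the complement of $\mathcal H$ would be r.e. ∎

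## A Proof of Theorem 3

Without a guard we need another source of weights, and another way to react to a negative value of $L_\alpha$, however small. For both we multiply by a function that vanishes at one point of a circle. This *pinching* is the mechanism behind the strange nonchaotic attractors of Grebogi, Ott, Pelikan and Yorke [9] and of Keller [13].

Besides Birkhoff's ergodic theorem, we use two standard facts about a continuous self-map of a box in $\mathbb R^n$.

- Its topological entropy is the supremum of the entropies of its ergodic invariant probability measures [25, Corollary 8.6.1].
- If it has Lipschitz constant $\Lambda\ge1$, its topological entropy is at most $n\log\Lambda$ [12, Theorem 3.2.9].

### A.1 The map

We define the map on a rational box. An affine change of coordinates then gives the cube.

By Lemma 6, fix multiplicatively independent numbers $\gamma_*,\gamma_0,\dots,\gamma_d\in\mathbb Q(i)$ of modulus one, with $\gamma_*=(2+i)/(2-i)$. Let $g(\zeta)=|\zeta-1|^2/8$, which takes values in $[0,1]$ on the square $[-1,1]^2\subseteq\mathbb C$. Let $\Gamma=10240$.

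By the Weierstrass approximation theorem there are rational polynomials $\kappa,\sigma,\omega$ with the following properties.

- For $\ell\in[0,4]$ we have $\frac18\min(256,1/\ell)\le\kappa(\ell)\le\frac14\min(256,1/\ell)$.
- For $|x|\le\Gamma+1$, the value $\sigma(x)$ has the sign of $x$, and $\frac12\min(|x|,1)\le|\sigma(x)|\le\min(|x|,1)$. To obtain $\sigma$, approximate $\frac34\min(1,1/|x|)$ and multiply by $x$.
- We have $0\le\omega\le1$ on $[-1,1]$, $\omega\ge0.99$ on $[0,1]$, and $\omega\le\frac14$ on $[-1,-\frac12]$.

The map $F_\alpha$ has five kinds of coordinates, updated simultaneously.

**Rotors.** For $i\in\{*,0,\dots,d\}$ there is a coordinate $\zeta_i\in[-1,1]^2$, with update

$$\zeta_i\mapsto\gamma_i\zeta_i(3-|\zeta_i|^2)/2 .$$

The image lies in the unit disc. The origin is fixed, and all other orbits tend to the unit circle, on which the update is the rotation by $\gamma_i$.

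**Counters.** For $i=0,\dots,d$ there are coordinates $(t_i,m^i)\in[0,1]\times[0,1]^3$. Omit the index, and write $g=g(\zeta_i)$ and $\ell=t+m_0+m_1+m_2$. The update is

$$t\mapsto\kappa(\ell)\,g\,t,\qquad m_p\mapsto\kappa(\ell)\Bigl(t+\tfrac g2\sum_{q\le p}m_q\Bigr).$$

Without the factor $\kappa(\ell)$, the four new values have sum between $g\ell/2$ and $4\ell$. So the new values $\ell',t'$ satisfy

$$\tfrac g{16}\min(256\,\ell,1)\le\ell'\le1,\qquad t'\le64\,g\,t.\tag{5}$$

**Detector.** Let $\Phi=L_\alpha(m^1,\dots,m^d)/C_0$, where the positive integer $C_0$ is so large that $|\Phi|\le1$ on the box for all $\alpha\in[0,1]$. There is a coordinate $\rho\in[-1,1]$, with update

$$\rho\mapsto\sigma\bigl(\Gamma g(\zeta_*)\rho+t_0\Phi\bigr).$$

**Switch.** There is a coordinate $s\in[0,1]$, with update

$$s\mapsto\omega(\rho)(3s^2-2s^3).$$

If $\rho\ge0$ and $s\ge0.9$, the new value is again at least $0.9$. If $\rho\le-\frac12$, it is at most $\frac14$. Once $s<\frac13$, the values of $s$ tend to $0$.

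**Fibre.** Let $N\ge9$ be an odd integer, to be chosen at the end, and let $T_N(x)=\pm\sin(N\arcsin x)$ be the Chebyshev polynomial. Put

$$\beta=s\prod_{i=0}^dt_i\prod_{i\in\{*,0,\dots,d\}}\frac{|\zeta_i|^2}2\ \in[0,1].$$

There is a coordinate $y\in[-1,1]$, with update

$$y\mapsto T_N\bigl((8/N+\beta)\,y/4\bigr).$$

Thus $F_\alpha$ maps the box to itself for all $\alpha\in[0,1]$. No other coordinate depends on $y$ or on $N$.

### A.2 Three lemmas

Let $\gamma$ be one of $\gamma_0,\dots,\gamma_d$. For $\zeta$ on the unit circle define

$$\nu_j(\zeta)=\frac{2^{-j}}{g(\gamma^{-j-1}\zeta)},\qquad M(\zeta)=\sum_{j\ge0}\nu_j(\zeta)\,b(j),\qquad\lambda(\zeta)=\frac1{256}\inf_{r\ge1}\prod_{j=1}^r16\,g(\gamma^{-j}\zeta).$$

For $0\le x\le2$, the arc $|\zeta-1|\le x$ has normalised Haar measure between $x/\pi$ and $x/2$. By the Borel–Cantelli lemma, $\nu(\zeta)$ is a weight for almost every $\zeta$. The mean of $\log|\zeta-1|$ is $0$, so the mean of $\log(16g)$ is $\log2>0$. By the ergodic theorem, $\lambda>0$ almost everywhere.

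From (1) and the definitions we get, almost everywhere,

$$M_p(\gamma\zeta)=\frac1{g(\zeta)}+\frac12\sum_{q\le p}M_q(\zeta),\qquad\lambda(\gamma\zeta)=\frac{g(\zeta)}{16}\min(256\,\lambda(\zeta),1).\tag{6}$$

Put $\chi=\lambda/(1+M_0+M_1+M_2)$, which is positive almost everywhere. We write $M^i,\lambda_i,\chi_i$ for these functions when $\gamma=\gamma_i$.

**Lemma 18.** *Let $j^*\in\mathbb N$, and let $V$ be a neighbourhood of $b(j^*)$. The set of $\zeta$ with $M(\zeta)/\nu_{j^*}(\zeta)\in V$ has positive measure.*

*Proof.* Fix $J>j^*+1$ and a small $\varepsilon>0$. Consider the $\zeta$ satisfying

$$0<|\gamma^{-j^*-1}\zeta-1|\le\varepsilon,\qquad|\gamma^{-j-1}\zeta-1|>\varepsilon/j^2\quad\text{for all }j>J.$$

They form a set of measure at least $\varepsilon/\pi-\varepsilon/(2J)>0$. On this set $\nu_{j^*}\ge8\cdot2^{-j^*}\varepsilon^{-2}$.

The terms with $j>J$ contribute at most $2^{j^*}\sum_{j>J}2^{-j}j^4b_2(j)$ to each coordinate of $M/\nu_{j^*}$. This is arbitrarily small for large $J$. For fixed $J$, the weights $\nu_j$ with $j\le J$ and $j\ne j^*$ stay bounded as $\varepsilon\to0$, because $\gamma$ is not a root of unity. So their contribution to $M/\nu_{j^*}$ tends to $0$. ∎

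The next estimate uses an identity that Hardy and Littlewood [10] applied to the same products.

**Lemma 19.** *For all $r\ge1$ we have $\prod_{j=1}^rg(\gamma_*^j)\ge40^{-r}$.*

*Proof.* Write $\gamma=\gamma_*$. The number $(2+i)^j-(2-i)^j$ is a nonzero Gaussian integer for $j\ge1$, so $|1-\gamma^j|\ge5^{-j/2}$. The formal power series

$$E(x)=\sum_{r\ge0}\frac{x^r}{(1-\gamma)\cdots(1-\gamma^r)}$$

satisfies $E(\gamma x)=(1-x)E(x)$. Taking logarithms gives

$$E(x)=\exp\sum_{j\ge1}\frac{x^j}{j(1-\gamma^j)}.$$

Its coefficients are therefore bounded in modulus by those of $\exp\sum_j(\sqrt5x)^j/j=1/(1-\sqrt5x)$. Hence $\prod_{j\le r}|1-\gamma^j|^2\ge5^{-r}$. ∎

**Lemma 20.** *Let $0<c\le1$. Along the orbit of any point with*

$$\zeta_*=1,\qquad t_0>0,\qquad g(\zeta_0)\le c,\qquad\Phi\le-c,$$

*the detector eventually takes a value $\rho\le-\frac12$.*

*Proof.* Let $\tau$ be the initial value of $t_0$, and put

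$$P_r=\prod_{j=1}^r\frac{\Gamma g(\gamma_*^j)}4,\qquad P_0=1 .$$

By Lemma 19, $P_r\ge64^r$. By (5), the value of $t_0$ at time $r\ge1$ is at most $64^rc\tau\le c\tau P_r$.

We claim that the argument of $\sigma$ at time $r$ is at most $-c\tau P_r$, for every $r$ up to and including the first one with $c\tau P_r\ge1$. At time $0$ this holds because $g(\zeta_*)=0$.

Suppose that it holds at time $r-1$ and that $c\tau P_{r-1}<1$. Then $\rho\le-c\tau P_{r-1}/2$ at time $r$. Since $|\Phi|\le1$, the argument of $\sigma$ at time $r$ is at most

$$-\Gamma g(\gamma_*^r)\,c\tau P_{r-1}/2+c\tau P_r=-c\tau P_r .$$

This proves the claim. As $P_r\to\infty$, the argument of $\sigma$ is eventually at most $-1$. The next value of $\rho$ is then at most $-\frac12$. ∎

For the rest of the proof let $\alpha=1/a$.

### A.3 Showing that the entropy is large if $a\notin\mathcal H$

Choose $\beta_0\in(0,1)$ such that the set of rotor positions on the unit circles with

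$$0.9\cdot2^{-d-2}\prod_{i=0}^d\chi_i(\zeta_i)\ge\beta_0$$

has Haar measure at least $\frac12$. This constant depends on neither $a$ nor $N$. The joint rotation is ergodic, so we can choose initial rotor positions whose orbit visits this set with frequency at least $\frac12$. We may also assume that along the whole orbit $g(\zeta_i)>0$, the $M^i$ are finite, and (6) holds.

Start each counter at the multiple of $(1,M^i(\zeta_i))$ with $\ell=1$. Start with $\rho=0$ and $s=1$. By (5), (6) and induction, at all times each counter satisfies $m^i=t_iM^i(\zeta_i)$ and $\ell\ge\lambda_i(\zeta_i)$. Hence $t_i\ge\chi_i(\zeta_i)$.

Each $m^i$ is thus the moment vector of a weight, so $\Phi\ge0$ by Lemma 5(1). It follows that $\rho\ge0$ and $s\ge0.9$ at all times. So $\beta\ge\beta_0$ with frequency at least $\frac12$.

Now consider the fibre over this orbit. The polynomial $T_N$ maps each interval

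$$I_l=\sin\Bigl[\frac{(2l-1)\pi}{2N},\frac{(2l+1)\pi}{2N}\Bigr]$$

onto $[-1,1]$. As $y$ ranges over $[-1,1]$, the argument of $T_N$ always covers $I_0$. When $\beta\ge\beta_0$ it covers $I_0,I_2,\dots,I_{2N'-2}$, where $N'=\lfloor\beta_0N/26\rfloor$. The corresponding intervals of $y$ are more than $1/N$ apart.

Hence every value of $y$ has a preimage at every step, and it has $N'$ preimages more than $1/N$ apart at every step with $\beta\ge\beta_0$. Pull a value back from time $k$ to time $0$ in all these ways. For $N'\ge1$ this yields at least $(N')^{k/2-o(k)}$ orbits, any two of which are more than $1/N$ apart at some time before $k$. Therefore

$$h_{\rm top}(F_\alpha)\ge\tfrac12\log\lfloor\beta_0N/26\rfloor.\tag{7}$$

### A.4 Showing that the entropy is small if $a\in\mathcal H$

We claim that $\beta=0$ almost surely for every ergodic invariant probability measure of $F_\alpha$. Suppose that some such measure $\mathsf P$ violates this.

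The sets $\{\zeta_i=0\}$ and $\{t_i=0\}$ are forward invariant, and $\beta$ vanishes on them. By ergodicity they are null. So almost surely all $t_i$ are positive and all rotors lie on the unit circle. The joint rotation is uniquely ergodic, so the rotors are distributed according to Haar measure. In particular they are independent.

*The counters are controlled by the rotors.* Consider one counter. By (6), the vector $\Delta=m/t-M(\zeta)$ evolves by the linear map $\Delta_p\mapsto\frac12\sum_{q\le p}\Delta_q$, whose only eigenvalue is $\frac12$. So $\Delta$ tends to $0$ along almost every orbit. By invariance of $\mathsf P$, we have $\Delta=0$ almost surely.

By (5) and (6), the positive bounded function $\psi=\min(1,\ell/\lambda(\zeta))$ does not decrease along orbits. By ergodicity it is almost surely constant. Hence there are constants $\psi_i>0$ such that, almost surely,

$$m^i=t_iM^i(\zeta_i),\qquad t_i\ge\psi_i\chi_i(\zeta_i).\tag{8}$$

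*The detector fires.* By Lemma 5(2) and Lemma 18, the value $L_\alpha(M^1(\zeta_1),\dots,M^d(\zeta_d))$ is negative on a set of positive Haar measure. By (8) and multilinearity, there are $c\in(0,1]$ and a set of values of $(\zeta_1,\dots,\zeta_d)$, of positive measure, over which $\Phi\le-c$ almost surely. Again by (8), there are $c'>0$ and a set of values of $\zeta_0$, of positive measure, over which $g(\zeta_0)\le c$ and $t_0\ge c'$ almost surely.

Since the rotors are independent, the compact set

$$\{\,|\zeta_*-1|\le\varepsilon,\ \ t_0\ge c',\ \ g(\zeta_0)\le c,\ \ \Phi\le-c\,\}$$

has positive $\mathsf P$-measure for every $\varepsilon>0$. These sets are nested, and each meets the support of $\mathsf P$. So the support contains a point satisfying the hypotheses of Lemma 20. The orbit of that point reaches $\rho\le-\frac12$, and one step later it satisfies $s\le\frac14$.

The points whose orbit enters $\{s<\frac13\}$ form an open set. It meets the support of $\mathsf P$, so it has positive measure. It is contained in the invariant set of points along whose orbit $s\to0$, which therefore has full measure. By invariance of $\mathsf P$, we have $s=0$ almost surely. Hence $\beta=0$ almost surely, a contradiction. This proves the claim.

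Let $F^\circ_\alpha$ be the map obtained from $F_\alpha$ by using the update $y\mapsto T_N(2y/N)$ in the fibre. By the claim, the two maps agree almost surely for every ergodic measure of $F_\alpha$. Such a measure is thus invariant under $F^\circ_\alpha$, with the same entropy. It follows that $h_{\rm top}(F_\alpha)\le h_{\rm top}(F_\alpha^\circ)$.

The derivative of $T_N(2y/N)$ is less than $3$ in absolute value on $[-1,1]$. So $F^\circ_\alpha$ has a Lipschitz constant independent of $N$ and of $\alpha\in[0,1]$. There is therefore an integer $H$, independent of $N$ and $a$, with $h_{\rm top}(F_{1/a})\le H$ for all $a\in\mathcal H$.

Finally, choose $N$ so large that the right-hand side of (7) is at least $H+1$. This gives the two inequalities of Theorem 3. An algorithm approximating the entropy to within $1/3$ would then decide $\mathcal H$, which may be taken undecidable. ∎
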